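# Ground-state energy of homogeneous Bose-Fermi mixtures at arbitrary boson-fermion coupling: low-density expansion and logarithmic corrections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study bosons of low density $n$ in a spin-polarized Fermi gas at zero temperature, without expanding in the boson-fermion scattering length. When the bosons form polarons that repel each other, the energy density is a cubic polynomial in $n$ plus

$$
\frac{64}{15}gn^2y+Mg^2n^3\left[\Big(\frac43-\frac{\sqrt3}{\pi}\Big)a^2(1+64y)-\frac{\nu^2}{2k_F^2}\Big(1+\frac{56512}{945}y\Big)\right]\ln\frac{n}{n_F},
$$

with a remainder $O(n^{7/2})$. Here $\hbar=1$, $M$ is the polaron mass, $\nu$ is the number of fermions in its cloud, $g=4\pi a/M$ is the coupling between two polarons, and $y=\sqrt{na^3/\pi}$. These coefficients hold to all orders in the microscopic interactions and for any mass ratio. The terms in $\nu^2$ come from Landau damping and can reverse the sign of the logarithm. At weak coupling we recover the known second-order energy. Near the stability boundary $g=0$ we sum the damping to all orders in closed form. On the boundary the first nonanalytic term is $n^5\ln n$.

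## I. Introduction

Feshbach resonances allow mixtures of bosonic and fermionic atoms to be prepared with an interspecies scattering length $a_{BF}$ comparable to the interparticle distance. Their equation of state, however, is known in a controlled way mainly at weak coupling. Albus, Gardiner, Illuminati and Wilkens [1] obtained the first correction to mean-field theory, of relative order $k_Fa_{BF}$. Viverit and Giorgini [2] included the Bogoliubov spectrum at the same order, which connects that result to the boson-rich limit of Saam [3].

Strong coupling has been treated by quantum Monte Carlo methods [4], ladder resummation [5] and variational states [6]. These approaches are not systematic expansions. A small parameter is nevertheless available when the bosons are few, since each of them then forms a Fermi polaron. Thermodynamic arguments give the form of the energy through second order in the boson density at any coupling [7,8]. The onset of condensation in a Fermi sea is also known to be governed by the theory of the dilute Bose gas, with an additional irrelevant interaction proportional to $|\omega|/q$ [9,10]. One therefore expects a Lee-Huang-Yang term with renormalized parameters. To our knowledge the terms that follow it have not been determined at strong coupling.

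Much more is known for the pure Bose gas. The Lee-Huang-Yang term $n^{5/2}$ [11] is followed by Wu's term $n^3\ln n$ [12] and by a term $n^{7/2}\ln n$ [13]. Braaten and Nieto showed that such logarithms can be read off from ultraviolet divergences [14], and we use their method.

In this paper we determine all three nonanalytic terms for the mixture, to all orders in $a_{BF}$. Replacing atoms by polarons in the Bose-gas formula is not sufficient, because the gapless particle-hole pairs change both logarithms. We show that a single derivative of the polaron energy fixes their effect. At order $a_{BF}^2$ the change in the first logarithm is implicit in the integral of Ref. [2]. The change in the second involves interactions between Bogoliubov excitations and is absent from that integral.

Section II defines the system and states our assumptions. In Section III we construct the low-energy action and its counting rules, and in Section IV we compute the logarithms. Section V gives the energy, its limiting cases and its behavior near the stability boundary. Section VI discusses the scope of the results. The longer calculations are in the Appendices.

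## II. System

### A. Hamiltonian and ground-state energy

We set $\hbar=1$ and consider

$$
\begin{aligned}
\hat H={}&\int d^3x\left[\frac{\nabla\hat\Phi^\dagger\cdot\nabla\hat\Phi}{2m_B}+\frac{\nabla\hat\Psi^\dagger\cdot\nabla\hat\Psi}{2m_F}\right]\\
&+\int d^3x\,d^3x'\,:\!\hat n_B(\mathbf x)\Big[U_{BF}\,\hat n_F(\mathbf x')+\tfrac12U_{BB}\,\hat n_B(\mathbf x')\Big]\!:\,,
\end{aligned}\tag{1}
$$

where $\hat n_B=\hat\Phi^\dagger\hat\Phi$, $\hat n_F=\hat\Psi^\dagger\hat\Psi$, and the potentials are short-range functions of $|\mathbf x-\mathbf x'|$. The mean densities are $n$ for the bosons and $n_F$ for the fermions. We write $E_F=k_F^2/2m_F$, $v_F=k_F/m_F$ and $N_0=m_Fk_F/2\pi^2$.

Let $m$ be the reduced mass, $g_{BF}=2\pi a_{BF}/m$ and $g_{BB}=4\pi a_{BB}/m_B$. The result of Ref. [1] is

$$
\frac EV=\frac35E_Fn_F+g_{BF}n_Fn\left[1+\frac{k_Fa_{BF}}{\pi}f(\delta)\right]+\frac12g_{BB}n^2,\tag{2}
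$$

$$
f(\delta)=1-\frac{3+\delta}{4\delta}+\frac{3(1+\delta)^2(1-\delta)}{8\delta^2}\ln\frac{1+\delta}{1-\delta},\qquad \delta=\frac{m_B-m_F}{m_B+m_F}.\tag{3}
$$

We first work at fixed fermion chemical potential $\mu_F=k_F^2/2m_F$ and calculate $\mathcal F(n,\mu_F)=E/V-\mu_Fn_F$. We return to fixed $n_F$ in Section V.

### B. Polaron parameters

We consider the phase defined by two conditions.

1. The lowest state of one boson in the Fermi sea is a polaron at rest, with nonzero residue and dispersion $E_p+p^2/2M$. Any molecular branch lies at a finite energy above it.
2. Two slow polarons have a finite scattering length $a>0$, and polarons do not bind into clusters. The bosons then enter continuously when their chemical potential $\mu_B$ passes $E_p$.

For equal masses and a broad resonance, numerical work finds that the first condition holds from weak attraction to beyond unitarity [15]. The second requires enough direct repulsion between the bosons. We define

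$$
\nu=-\frac{\partial E_p}{\partial\mu_F},\qquad g=\frac{4\pi a}{M},\qquad y=\sqrt{\frac{na^3}{\pi}}.\tag{4}
$$

Thus $\nu$ is the excess number of fermions around one boson. The coupling $g$ includes the interaction mediated by the fermions. Neither $\nu$ nor $k_Fa$ is assumed small.

Our arguments apply to all orders of diagrammatic perturbation theory. As in Fermi-liquid theory, we take the resulting relations between renormalized quantities to hold throughout the phase. Induced pairing of the fermions is exponentially small as $n\to0$ and is ignored.

### C. The pure Bose gas

We use the following known result [11–14], in the form of Eq. (41) of Ref. [13]. Bosons of mass $M$ and scattering length $a$ have the energy density

$$
\frac12gn^2+\frac{64}{15}gn^2y+\text{const}\times n^3+\Big(\frac43-\frac{\sqrt3}{\pi}\Big)Ma^2g^2n^3(1+64y)\ln(na^3)+O(n^{7/2}).\tag{5}
$$

## III. Systematic expansion at low boson density

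### A. Low-energy action

We expand about the state without bosons, with $\mu=\mu_B-E_p$ small. Choose a fixed energy $\Lambda\ll E_F$. With a smooth cutoff, integrate out the bosons with $p^2/2M>\Lambda$ and the fermions with $|\xi_k|>\Lambda$, where $\xi_k=k^2/2m_F-\mu_F$.

These modes have no small energy denominators. The vertices they generate can therefore be expanded in $\mu$, in the frequencies, in the boson momenta and in $\xi_k$. Closed boson loops vanish in the boson vacuum, so every generated vertex contains at least one pair of boson fields. In imaginary time, with $\rho=\bar\phi\phi$,

$$
S=\int d\tau\,d^3x\left[\bar\phi\Big(\partial_\tau-\frac{\nabla^2}{2M}-\mu\Big)\phi+\frac{g_0}2\rho^2+\bar\psi(\partial_\tau+\xi)\psi+\lambda\rho\,\bar\psi\psi+\dots\right].\tag{6}
$$

Power divergences of the remaining loops are absorbed in the coefficients, as in dimensional regularization. Then $M$ is the physical mass, and $\lambda$ is the exact amplitude for forward scattering of a polaron at rest by a fermion on the Fermi surface. This forward limit does not depend on the ratio of energy transfer to momentum transfer, because Eq. (6) has no purely fermionic interaction.

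Landau's argument fixes $\lambda$, as in Ref. [16]. Raising $\mu_F$ by $d\mu_F$ fills a shell of density $N_0\,d\mu_F$. In each diagram for the boson self-energy, this replaces one fermion line at a time by a particle on the Fermi surface. The sum of these terms, multiplied by the polaron residue, is the forward amplitude. Hence $dE_p=\lambda N_0\,d\mu_F$, or

$$
\lambda=-\nu/N_0.\tag{7}
$$

### B. Elimination of the fermions

The nonanalytic dependence on $n$ comes from momenta of order $Q=\sqrt{Mgn}$ and frequencies of order $Q^2/M$. In this region $|\omega|\ll v_Fq$, and the particle-hole bubble is

$$
\Pi(q,\omega)=-N_0\left[1-\frac{\pi|\omega|}{2v_Fq}+O(Q^2)\right].\tag{8}
$$

Two vertices $\lambda$ joined by this bubble give $\frac12\lambda^2\rho\,\Pi\rho$. All constant two-body terms add up to the physical coupling $g$. The term in $|\omega|/q$ does not contribute to $g$, since it vanishes on shell at zero momentum. We obtain $S=S_0+S_\gamma+\dots$, where

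$$
S_0=\int d\tau\,d^3x\left[\bar\phi\Big(\partial_\tau-\frac{\nabla^2}{2M}-\mu\Big)\phi+\frac g2\rho^2\right],\tag{9}
$$

$$
S_\gamma=\frac\gamma2\int\frac{d^3q\,d\omega}{(2\pi)^4}\frac{|\omega|}{q}|\rho(\mathbf q,\omega)|^2,\qquad \gamma=\frac{\pi N_0\lambda^2}{2v_F}=\frac{\pi^3\nu^2}{k_F^2}.\tag{10}
$$

The form of $S_\gamma$ is that of Ref. [10]. Equation (7) gives its strength at any coupling.

### C. Counting rules

To a vertex that has $j$ pairs of boson fields and scales as $Q^d$, assign the index $\Delta=d+2j-4$. The terms of $S_0$ have $\Delta=0$, and $S_\gamma$ has $\Delta=1$. Local vertices have even index, because gradients occur in pairs while $\partial_\tau$ and $\mu$ count as $Q^2$. Appendix A establishes two further facts:

* All remaining vertices, including the nonlocal ones, have $\Delta\ge2$.
* In diagrams with at most one boson loop, the vertices with $\Delta=2$ contain no logarithm of $Q$.

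Under $\mathbf x\to\mathbf x/Q$, $\tau\to\tau/Q^2$ and $\phi\to Q\phi$, a term of the action acquires the factor $Q^{\Delta-1}$. A diagram with $L$ boson loops in the condensed phase therefore contributes

$$
\mathcal F\sim Q^{\,4+L+\sum\Delta},\tag{11}
$$

up to logarithms. Infrared divergences cancel in the energy as they do for the pure gas, since the phase of $\phi$ enters the action only through its derivatives. Logarithms of $Q$ thus accompany logarithmic ultraviolet divergences.

A logarithmically divergent diagram renormalizes a local vertex of index $L+\sum\Delta$, so this number must be even. There is consequently no logarithm at order $Q^5$. At order $Q^6$ there are two sources:

* (a) two loops built from $S_0$;
* (b) one loop containing one vertex $\gamma$.

At order $Q^7$ there is no overall logarithmic divergence. Logarithms arise only when (a) or (b) is a subdiagram of a diagram with one more loop. The contribution of (a) at both orders is the logarithm in Eq. (5). It remains to calculate (b).

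## IV. Determination of the logarithmic terms

### A. The divergent operator

Let $\chi(\mathbf q,\omega)$ be the density correlation function of the theory $S_0$, and let $\epsilon=q^2/2M$. To first order in $\gamma$,

$$
\mathcal F_\gamma=\frac\gamma2\int\frac{d^3q\,d\omega}{(2\pi)^4}\frac{|\omega|}{q}\chi=\frac\kappa4\int_0^\Lambda d\epsilon\,J[\chi],\qquad \kappa=\frac{M\gamma}{2\pi^3}=\frac{M\nu^2}{2k_F^2}.\tag{12}
$$

Here $J[\chi]$ is $\int d\omega\,|\omega|\chi$, averaged over the direction of $\mathbf q$. By the $f$-sum rule, $\chi\to2n\epsilon/\omega^2$ at large $\omega$. The divergence of $J$ at fixed $q$ is therefore exactly linear in $n$ and is absorbed in $E_p$.

We need the term of $J$ proportional to $1/\epsilon$ at large $\epsilon$. There the fluctuation carrying $(\mathbf q,\omega)$ propagates in a slowly varying field $\phi(\mathbf x,\tau)$. We keep this field arbitrary so that the additional loop can be included afterwards. Expanding $S_0$ to second order about it shows that $\chi$ is the average over $\phi$ of

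$$
\begin{pmatrix}\bar\phi&\phi\end{pmatrix}
\begin{pmatrix}\epsilon-i\omega+K+D&g\phi^2\\ g\bar\phi^2&\epsilon+i\omega+K+D^T\end{pmatrix}^{-1}
\begin{pmatrix}\phi\\ \bar\phi\end{pmatrix}.\tag{13}
$$

Here $K=-i\mathbf q\cdot\nabla/M$ and $D=\partial_\tau-\nabla^2/2M-\mu+2g\rho$. The transpose $D^T$ has the opposite sign of $\partial_\tau$.

Count $K$ as first order, and $D$, $g\phi^2$ and $g\bar\phi^2$ as second order. A term of order $k$ contributes $\epsilon^{1-k/2}$ to $J$, so only $k=4$ is needed. We evaluate it in Appendix B. With

$$
R=\frac{g\rho\,\nabla\bar\phi\cdot\nabla\phi}{2M},\qquad Y=\frac{g(\nabla\rho)^2}{2M},\qquad T=\frac{\nabla^2\bar\phi\,\nabla^2\phi}{4M^2},\tag{14}
$$

the result is $4\mathcal O/\epsilon$, where

$$
\mathcal O=g^2\rho^3+\frac43R-\frac29Y-\frac4{15}T.\tag{15}
$$

The expansion holds for $\epsilon\gg gn$. The logarithmic part of Eq. (12) is therefore

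$$
\mathcal F_\gamma\big|_{\log}=\kappa\,\langle\mathcal O\rangle\ln\frac{\Lambda}{gn}.\tag{16}
$$

The local vertices with $\Delta=2$ cancel the dependence on $\Lambda$.

### B. Expectation value to one loop

We add each operator to the Hamiltonian with an infinitesimal coefficient and calculate the energy shift at fixed $n$. At tree level only $g^2\rho^3$ contributes, and it gives $g^2n^3$.

For the fluctuations, put $u=gn$ and $\phi=\sqrt n+(\alpha+i\beta)/\sqrt2$. The quadratic Hamiltonian is $\frac12[(\epsilon+2u)\alpha^2+\epsilon\beta^2]$, with frequency $E_q=\sqrt{\epsilon(\epsilon+2u)}$. A perturbation $\frac12(d_\alpha\alpha^2+d_\beta\beta^2)$ shifts the zero-point energy by

$$
\frac14\int\frac{d^3q}{(2\pi)^3}\frac{\epsilon\,d_\alpha+(\epsilon+2u)\,d_\beta}{E_q}.\tag{17}
$$

With power divergences removed, the required integrals are Beta functions:

$$
I_k=\int\frac{d^3q}{(2\pi)^3}\frac{\epsilon^{k+1}}{E_q}=16ny\,(2u)^k\,\frac{\Gamma(k+2)\Gamma(-k-\frac32)}{\sqrt\pi}.\tag{18}
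$$

In particular $I_0=\frac{64}3ny$, $I_1=-\frac{512}{15}uny$ and $I_2=\frac{2048}{35}u^2ny$. The four operators then give the following shifts.

| Operator | $d_\alpha$ | $d_\beta$ | Eq. (17) | In units of $g^2n^3y$ |
|---|---|---|---|---|
| $g^2\rho^3$ | $12u^2$ | $0$ | $3u^2I_0$ | $64$ |
| $R$ | $u\epsilon$ | $u\epsilon$ | $u(I_1+uI_0)/2$ | $-32/5$ |
| $Y$ | $4u\epsilon$ | $0$ | $uI_1$ | $-512/15$ |
| $T$ | $\epsilon^2$ | $\epsilon^2$ | $(I_2+uI_1)/2$ | $256/21$ |

Inserting these values in Eq. (15), we find to one loop

$$
\frac{\langle\mathcal O\rangle}{g^2n^3}=1+\Big(64-\frac{128}{15}+\frac{1024}{135}-\frac{1024}{315}\Big)y=1+\frac{56512}{945}\,y.\tag{19}
$$

### C. Checks

*Moving condensate.* For a uniform condensate with velocity $\mathbf v$, the excitation energy is $E'=E_q+\mathbf q\cdot\mathbf v$. Apart from the $f$-sum term, $J/4$ is the angular average of $-(n\epsilon/E_q)E'\ln(E'/\epsilon)$. With $\epsilon_v=Mv^2/2$, the coefficient of $1/\epsilon$ is

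$$
g^2n^3+\tfrac43gn^2\epsilon_v-\tfrac4{15}n\epsilon_v^2 .
$$

This confirms three of the four coefficients in Eq. (15). Appendix B checks the fourth with a static inhomogeneous background.

*Single polaron.* The operator $T$ implies a term $\frac4{15}\kappa(p^2/2M)^2\ln p^2$ in the polaron dispersion. For equal masses and weak coupling, $\nu=-3g_{BF}n_F/2E_F$, and this term becomes

$$
\frac3{10}\frac{(g_{BF}n_F)^2}{E_F}\Big(\frac p{k_F}\Big)^4\ln\frac p{k_F}.
$$

It agrees with the logarithm in the explicit second-order dispersion of Trefzger and Castin [17].

*Pure Bose gas.* The first and third rows of the table reproduce the three-body and effective-range coefficients in Eq. (31) of Ref. [13].

## V. Physical quantities

### A. Ground-state energy density

Let $P_0(\mu_F)$ be the pressure of the free Fermi gas. Equations (5), (16) and (19) give

$$
\mathcal F=-P_0+E_pn+\tfrac12gn^2+C_0n^3+\mathcal E_s+O(n^{7/2}),\tag{20}
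$$

where $C_0$ is independent of $n$ and

$$
\boxed{\;\mathcal E_s=\frac{64}{15}gn^2y+Mg^2n^3\left[\Big(\frac43-\frac{\sqrt3}{\pi}\Big)a^2(1+64y)-\frac{\nu^2}{2k_F^2}\Big(1+\frac{56512}{945}y\Big)\right]\ln\frac n{n_F}.\;}\tag{21}
$$

A change of scale in the logarithm affects only $C_0$ and the remainder.

To pass to fixed $n_F$, write $\mathcal F=-P_0+\mathcal F_1$ and set $k_F=(6\pi^2n_F)^{1/3}$. Expanding the stationary value of $\mathcal F+\mu_Fn_F$ about $\mu_F=E_F$ gives

$$
\frac EV=\frac35E_Fn_F+\mathcal F_1(n,E_F)+\frac1{2N_0}\Big(\frac{\partial\mathcal F_1}{\partial\mu_F}\Big)^2+\dots,
$$

where the omitted terms are at least cubic in the derivatives of $\mathcal F_1$. The derivative $\partial\mathcal F_1/\partial\mu_F$ equals $-\nu n$ plus terms of order $n^2$, $n^{5/2}$, $n^3\ln n$ and higher. The transformation thus adds $\nu^2n^2/2N_0$ and changes the coefficients of $n^3$ and $n^{7/2}$. It produces no logarithm below $n^4\ln n$. Hence

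$$
\boxed{\;\frac EV=\frac35E_Fn_F+E_pn+\frac12\Big(g+\frac{\nu^2}{N_0}\Big)n^2+Cn^3+\mathcal E_s+O(n^{7/2}),\;}\tag{22}
$$

with all parameters evaluated at $\mu_F=E_F$.

Equations (21) and (22) are our main result. The terms through $n^2$ are those of Refs. [7,8]. The constant $C$ depends on three-polaron scattering and is nonuniversal, as in the pure Bose gas. All other terms above the remainder are fixed by $M$, $\nu$ and $g$. Once the single-polaron problem is solved, the coefficient of $n^2$ therefore determines the three nonanalytic terms with no further parameter.

### B. Weak coupling and unitarity

At weak coupling $E_p$ is the coefficient of $n$ in Eq. (2). Through second order in the scattering lengths,

$$
\nu=-N_0g_{BF}\left[1+\frac{4k_Fa_{BF}}{3\pi}f(\delta)\right],\qquad g=g_{BB}-N_0g_{BF}^2,\tag{23}
$$

while $M/m_B-1$ is of second order. To this accuracy the coefficient of $n^2$ in Eq. (22) is $g_{BB}/2$, and the subsequent terms are of higher order in the scattering lengths. Equation (2) is thus recovered. Equation (23) also makes each coefficient in Eq. (21) explicit to next-to-leading order.

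The two contributions to $n^3\ln n$ have opposite signs. The logarithm has the sign opposite to Wu's when

$$
k_Fa<\Big(\frac83-\frac{2\sqrt3}\pi\Big)^{-1/2}|\nu|\simeq0.80\,|\nu|.
$$

For equal masses and $1/a_{BF}=0$ on a broad resonance, $E_p\simeq-0.616E_F$ and $M\simeq1.20m_F$ [18]. Scale invariance gives $\nu=-E_p/E_F\simeq0.616$. Provided the second condition of Section II B holds, the sign is reversed for $k_Fa<0.49$.

### C. Sound damping and the stability boundary

When $g\to0$ the damping is no longer a small correction. Suppose that at $g=0$ the cubic term of $\mathcal F$ is $g_3n^3/6$ with $g_3>0$. This holds for weak boson-fermion repulsion, where $g_3\simeq g_{BF}^3\,dN_0/d\mu_F$. The point $g=n=0$ is then a quantum tricritical point, like the one discussed for pure bosons in Ref. [19].

We work at fixed $\mu_F$ and let $n\to0$ with $g/n$ fixed. Define two velocities by

$$
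Mc^2=gn+g_3n^2,\qquad s=\frac{\gamma n}{2M}=\frac{\pi^3\nu^2n}{2Mk_F^2},\tag{24}
$$

and consider the homogeneous branch with $c^2>0$, which can be metastable if $g<0$. Both velocities are of order $n$, so the relevant momenta are now $Q\sim n$.

The field fluctuation scales as $\eta\sim Q^{3/2}$, and the density fluctuation as $\delta\rho\sim\sqrt n\,\eta\sim Q^2$. The kinetic term and the quadratic terms generated by $g$, $g_3$ and $\gamma$ all contribute at order $Q^5$. The other fluctuation terms are smaller:

* Cubic terms are of order $Q\sqrt n\,\eta^3\sim Q^6$.
* Higher two-body vertices and the density dependence of $\gamma$ give $Q^2\delta\rho^2\sim Q^6$.
* By Appendix A, fermionic subdiagrams with $l\ge3$ fluctuating densities give at most $Q^{6-2l}\delta\rho^{\,l}\sim Q^6$.

The leading nonanalytic term is therefore given by the Gaussian integral

$$
\frac12\int\frac{d^3q\,d\omega}{(2\pi)^4}\ln\left(\omega^2+2sq|\omega|+c^2q^2+\epsilon^2\right).\tag{25}
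$$

We evaluate it in Appendix C. Up to logarithms in the remainder,

$$
\mathcal F=\mathcal F_{\rm reg}+\frac{4M^4}{\pi^3}W(c^2)+O(n^6),\tag{26}
$$

$$
W(c^2)=\frac4{15}(c^2-s^2)^{5/2}\arccos\frac sc-\Big(\frac{sc^4}4-\frac{s^3c^2}3+\frac{2s^5}{15}\Big)\ln\frac{c^2}{v_F^2}.\tag{27}
$$

Here $\mathcal F_{\rm reg}$ is a polynomial in $n$ whose coefficients are regular at $g=0$. For $c<s$ the first term of $W$ continues to $-\frac4{15}(s^2-c^2)^{5/2}\,\mathrm{arccosh}(s/c)$.

Three limits follow.

* For $s\ll c$ the nonanalytic terms begin with $8M^4c^5/15\pi^2-(M^4sc^4/\pi^3)\ln c^2$. With $Mc^2=gn$, these are the Lee-Huang-Yang term and the leading term in $\nu^2$ of Eq. (21).
* For $c\ll s$ the logarithms of $c$ cancel through order $c^4$. The singularity left is $-(M^4c^6/6\pi^3s)\ln c^2$, as expected for an overdamped mode with dynamical exponent 3 [20].
* At $g=0$ the ratio $s/c$ is independent of $n$, and the first nonanalytic term is $n^5\ln n$. Its coefficient is nonzero whenever $\nu\ne0$, because $\frac14-\frac13x+\frac2{15}x^2$ has no real root.

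The zeros of the determinant in Eq. (25) give the sound mode, with real-time frequency $q(\sqrt{c^2-s^2}-is)$ at small $q$. Landau damping of this mode is known at weak coupling [21]. Equation (24) gives its leading low-density rate at any coupling, independently of the boson-boson interaction. For equal masses at unitarity, $s\simeq0.083\,(n/n_F)v_F$.

## VI. Discussion and outlook

We have obtained the nonanalytic part of the ground-state energy of a Bose-Fermi mixture through order $n^{7/2}\ln n$, without assuming that $k_Fa_{BF}$ is small. The Fermi sea renormalizes the mass and scattering length of the bosons. It also damps their density fluctuations, with a strength fixed by $\nu$. The damping changes both logarithms, and near the stability boundary it replaces the Lee-Huang-Yang term by Eq. (27).

The derivation is field-theoretical and rests on the conditions of Section II B. It is not a mathematically rigorous estimate for the Hamiltonian (1), and it does not apply on the molecular side of the polaron-molecule transition. At strong coupling $E_p$, $M$, $g$ and $C$ are inputs. The first two are available from polaron calculations, while we have not calculated the last two there.

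Monte Carlo energies at small boson concentration could determine $g$ and $C$ and test Eq. (21). The next term, of order $n^{7/2}$, involves further low-energy constants and the three-loop energy of the pure Bose gas.

## Appendix A: Fermionic subdiagrams

We estimate the vertices generated by the low-energy fermions, for momentum transfers $O(Q)$ and frequency transfers $O(Q^2)$. Let $j$ be the number of boson pairs.

**1. One pair.** The fermion lines close on a single vertex, and the result is local. Beyond the terms of $S_0$ it has $d\ge4$, so $\Delta\ge2$.

**2. Two pairs.** A nonlocal term consists of two vertices joined by an even number of fermion lines.

With two lines it is a Lindhard integral with smooth vertex factors. Its expansion in $|\omega|/v_Fq$ and $q/k_F$ contains no logarithms. The only term of order $Q$ is the one in Eq. (8), with both vertices at their forward value $\lambda$.

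For four or more lines we use the long-distance behavior $|G(r,\tau)|\lesssim r^{-1}(r^2+v_F^2\tau^2)^{-1/2}$ of the fermion propagator. The product falls at least as fast as $r^{-4}(r^2+v_F^2\tau^2)^{-2}$. Its second moments in $\mathbf r$ and its first moment in $\tau$ converge at long distances, so the vertex is local through order $Q^2$.

**3. Three or more pairs.** A loop with $l\ge3$ vertices bilinear in $\psi$ has the form

$$
\int d\Omega\,d^3k\prod_{i=1}^l\frac1{i(\Omega+\omega_i)-\xi_{\mathbf k+\mathbf q_i}},
$$

apart from smooth factors. Outside an interval of $\Omega$ of length $O(Q^2)$, all the $\Omega+\omega_i$ have the same sign. The poles in $\xi_k$ then lie on one side of the real axis, so the contour can be moved away from the Fermi surface. This part is $O(1)$.

Inside the interval, take three of the energies $\xi_{\mathbf k+\mathbf q_i}$ as integration variables. For noncollinear transfers the Jacobian near their common zero is $O(Q^{-2})$. The three integrals are at most logarithmic, and each remaining propagator is at most of order $Q^{-2}$. Up to logarithms, the loop is thus at most of order

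$$
Q^2\,Q^{-2}\,Q^{-2(l-3)}=Q^{6-2l}.\tag{A1}
$$

Since $j\ge l$, we have $\Delta\ge2$. Bilinear vertices with zero transfer only shift the fermion dispersion, and each costs a factor $n$. A loop with $l\le2$ and $j\ge3$ has $d\ge0$ and again $\Delta\ge2$.

For diagrams containing vertices with four or more fermion fields, we use Fermi-surface scaling [22]. When frequencies and $\xi_k$ are scaled together, the singular part of the energy density has dimension two, and each bilinear insertion lowers it by one. Quartic vertices are at most marginal, and higher ones are irrelevant. A diagram with $b$ bilinear vertices therefore has a singular part with $d\ge4-2b$. Each higher vertex carries its own boson pair, so $j\ge b+1$. Once more $d\ge6-2j$ and $\Delta\ge2$.

**4. Vertices needed through order $Q^7$.** By Eq. (11), a vertex with $\Delta\ge2$ is needed only in diagrams with $L\le1$. At most two of its boson fields then fluctuate, while the others form a uniform background.

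For $j\ge3$, the vertex is then a derivative with respect to this background of a one- or two-point function of a normal Fermi liquid. As $q\to0$ and $\omega/v_Fq\to0$, these functions tend to finite thermodynamic derivatives. The vertex with $j=3$ thus reduces at leading order to a constant times $\rho^3$, and those with $j\ge4$ contribute at $O(Q^8)$. Together with parts 1 and 2, this gives both statements of Section III C.

## Appendix B: Evaluation of the divergent operator

### 1. Expansion of the response

Put $A=(\epsilon-i\omega)^{-1}$, $\bar A=(\epsilon+i\omega)^{-1}$ and $h=g\phi^2$. The fourth-order terms from the upper row of the inverse matrix in Eq. (13) are

$$
\chi_{11}=\bar\phi\left[A^3D^2-A^4(DK^2+KDK+K^2D)+A^5K^4+A^2\bar A\,g^2\rho^2\right]\phi,\tag{B1}
$$

$$
\chi_{12}=\bar\phi\left[A^2\bar A\,Dh+A\bar A^2hD^T-A^2\bar A^2KhK-A^3\bar A\,K^2h-A\bar A^3hK^2\right]\bar\phi.\tag{B2}
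$$

The lower row follows from $\phi\leftrightarrow\bar\phi$, $A\leftrightarrow\bar A$ and $D\leftrightarrow D^T$. The frequency integrals are invariant under $A\leftrightarrow\bar A$ and equal

$$
\begin{gathered}
J[A^3]=-\frac1\epsilon,\qquad J[A^4]=-\frac1{3\epsilon^2},\qquad J[A^5]=-\frac1{6\epsilon^3},\\
J[A^2\bar A]=\frac1\epsilon,\qquad J[A^2\bar A^2]=\frac1{\epsilon^2},\qquad J[A^3\bar A]=0.
\end{gathered}\tag{B3}
$$

We integrate by parts and use the equations of motion $D\phi=g\rho\phi$ and $D^T\bar\phi=g\rho\bar\phi$. This remains valid inside the additional loop, since a single insertion of a local operator proportional to the equations of motion has zero average in dimensional regularization. Each of $\bar\phi D^2\phi$, $\bar\phi Dh\bar\phi$ and $\bar\phi hD^T\bar\phi$ then becomes $g^2\rho^3$.

Let $t=-\nabla^2/2M$ and define

$$
X=\frac{g\rho}2(\bar\phi\,t\phi+\phi\,t\bar\phi),\qquad Z=\frac g{4M}\left[\phi^2(\nabla\bar\phi)^2+\bar\phi^2(\nabla\phi)^2\right].
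$$

An integration by parts gives $X=Z+2R$. The angular average replaces $K\cdots K$ by $(2\epsilon/3M)\,p_i\cdots p_i$, where $\mathbf p=-i\nabla$, and $K^4$ by $\frac{16}5\epsilon^2t^2$. Using $p_iDp_i=\frac12(p^2D+Dp^2)+g\nabla^2\rho$, we find

$$
\begin{gathered}
\bar\phi(DK^2+K^2D)\phi\to\tfrac83\epsilon X,\qquad \bar\phi KDK\phi\to\tfrac43\epsilon(X-Y),\\
\bar\phi K^4\phi\to\tfrac{16}5\epsilon^2T,\qquad \bar\phi KhK\bar\phi+(\phi\leftrightarrow\bar\phi)\to\tfrac83\epsilon Z.
\end{gathered}\tag{B4}
$$

The first and last terms of Eq. (B1) cancel under $J$. What remains is

$$
J[\chi_{11}+\chi_{22}]=\frac2\epsilon\Big(\frac43X-\frac49Y-\frac8{15}T\Big),\qquad
J[\chi_{12}+\chi_{21}]=\frac2\epsilon\Big(2g^2\rho^3-\frac43Z\Big).\tag{B5}
$$

Since $X-Z=2R$, the sum is $4\mathcal O/\epsilon$ with $\mathcal O$ given by Eq. (15).

### 2. Check with a static background

Let $\phi$ be a real static solution, so that $R=Y/4$. Put $\mathcal L=t-\mu+g\rho$ and $|b\rangle=\phi\,e^{i\mathbf q\cdot\mathbf x}$. The squared excitation energies are the eigenvalues of $\Omega^2=\mathcal L^{1/2}(\mathcal L+2g\rho)\mathcal L^{1/2}$. Apart from the $f$-sum term,

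$$
J/4=-\tfrac12\langle b|\mathcal L^{1/2}\ln(\Omega^2/\epsilon^2)\,\mathcal L^{1/2}|b\rangle .
$$

Expand in the explicit $2g\rho$ and collect the coefficient of $1/\epsilon$.

* At zeroth order, $-\langle b|\mathcal L\ln(\mathcal L/\epsilon)|b\rangle$ and $\mathcal L\phi=0$ give $-\frac19Y-\frac4{15}T$.
* At first order, the matrix element of $-g\rho$ between eigenvalues $\ell$ and $\ell'$ of $\mathcal L$ is multiplied by $z/\sinh z=1-z^2/6+\dots$, where $z=\ln(\ell/\ell')$. This gives $\frac29Y$.
* The second order gives $g^2\rho^3$.

The total is $g^2\rho^3+\frac19Y-\frac4{15}T$, in agreement with Eq. (15).

## Appendix C: Zero-point energy of the damped modes

For $\omega>0$, factor the argument of the logarithm in Eq. (25) as $(\omega+\omega_+)(\omega+\omega_-)$. Here

$$
\omega_\pm=q\sqrt r\,e^{\pm i\vartheta},\qquad r=c^2+\frac{q^2}{4M^2},\qquad \cos\vartheta=\frac s{\sqrt r}.
$$

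Up to a constant and terms linear in $s$, which belong to $\mathcal F_{\rm reg}$, the frequency integral is

$$
-\frac1{2\pi}\sum_\pm\omega_\pm\ln\omega_\pm\;\to\;\frac q\pi w(r),\qquad w(r)=\sqrt{r-s^2}\,\arccos\frac s{\sqrt r}-\frac s2\ln\frac r{v_F^2}.\tag{C1}
$$

With $z=q^2/4M^2$ and a fixed cutoff $z_0$, the momentum integral becomes

$$
\frac{4M^4}{\pi^3}\int_0^{z_0}dz\,z\,w(z+c^2).\tag{C2}
$$

Differentiating Eq. (27) twice, with $d\vartheta/dr=s/(2r\sqrt{r-s^2})$, gives $W''(r)=w(r)-17s/60$. The integral in Eq. (C2) therefore equals

$$
W(c^2)+\left[z_0W'(z_0+c^2)-W(z_0+c^2)+\frac{17}{120}sz_0^2\right].
$$

The bracket is a power series in $c^2$ and $s$, and hence in $n$ and $g$. It is absorbed in $\mathcal F_{\rm reg}$ and the remainder, which leaves Eq. (26).
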